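# A short proof of dust formation for the Lifshitz–Slyozov equation with nucleation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calvo, Hingant and Yvinec proved that, in the Lifshitz–Slyozov equation with nucleation and an increasing detachment-to-attachment ratio, the aggregated mass concentrates at size zero. We give a short proof that uses only explicit test functions and Gronwall's inequality. It needs no compactness argument and no moment beyond the first, and it works under weaker hypotheses. The same inequalities give the algebraic exponents that those authors conjectured for power-law rates.

## 1. Setting and results

Let $a,b,\mathfrak n:[0,\infty)\to[0,\infty)$ be continuous. Assume that $a>0$ on $(0,\infty)$ and that $\Phi=b/a$ has a limit $\Phi_0$ at $0^+$. These standing assumptions are hypothesis (H0) of [1]. The Lifshitz–Slyozov equation with nucleation is

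$$
\partial_t f+\partial_x(vf)=0,\qquad (vf)|_{x=0}=\mathfrak n(u),\qquad v(t,x)=a(x)\big(u(t)-\Phi(x)\big).
$$

Here $f(t,x)$ is the density of aggregates of size $x>0$, and $u(t)$ is the monomer concentration. Integrals involving $f$ are taken in $x$, over $(0,\infty)$ unless limits are shown.

We use the notion of solution in [1, Definition 2.1]. A *global solution* with mass $\rho>0$ is a nonnegative, weakly continuous map $f:[0,\infty)\to L^1((0,\infty),(1+x)\,dx)$ such that, for all $t\ge0$,

$$
u(t):=\rho-\int xf(t)>\Phi_0, \tag{1}
$$

and, for every Lipschitz function $\varphi$ on $[0,\infty)$,

$$
\int\varphi f(t)=\int\varphi f(0)+\int_0^t\Big(\varphi(0)\,\mathfrak n(u)+\int\varphi' vf\Big)\,d\tau. \tag{2}
$$

We write $N(t)=\int f(t)$ for the number of aggregates, called $M_0$ in [1].

**Theorem 1.** *Assume that*

- **(A)** *$a(x)+b(x)\le C(1+x)$ for some $C$, and $1/a\in L^1(0,1)$;*
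- **(B)** *$\Phi$ is nondecreasing, and $\Phi(x)>\Phi_0$ for all $x>0$;*
- **(C)** *$\mathfrak n>0$ on $(\Phi_0,\rho]$.*

*Then every global solution satisfies, as $t\to\infty$,*

$$
N(t)\to\infty,\qquad u(t)\to\Phi_0,\qquad xf(t,x)\,dx\to(\rho-\Phi_0)\,\delta_0 .
$$

*The last limit holds against all bounded continuous functions on $[0,\infty)$.*

### Previous results

Calvo, Doumic and Perthame [2, Theorem 1.2] obtained these limits, with exact asymptotics for $N$ and $u$, when $a=1$, $0<c_1\le b'\le c_2$ and $\mathfrak n(z)=z^{i_0}$.

The best general result I know is that of Calvo, Hingant and Yvinec [1, Theorem 2.2]. All references to [1] are to its arXiv version. They obtain the three limits under (H0) and the following hypotheses:

- (H1) $\Phi$ is strictly increasing.
- (H2) $a',b'\in L^\infty(\varepsilon,\infty)$ for every $\varepsilon>0$.
- (H3) $\inf_{x>1}a(x)>0$ and $1/a\in L^1(0,1)$.
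- (H4) $b(x)\Phi(x)\ge c\min(1,x^2)$ for some $c>0$.
- (H5) $\mathfrak n(z)\ge cz^{k_0}$ for some $c>0$ and $k_0\ge1$.
- (H6) $\int\big(x^2+\int_0^x\Phi\big)f(0)<\infty$.

Since (H2) and (H3) imply (A), (H1) implies (B), and (H5) implies (C), **Theorem 1 contains their theorem in full.**

The proof in [1] passes through nine intermediate results. It first proves $N\to\infty$ by a separate argument. It then runs a LaSalle argument in a space of measures, using the Arzelà–Ascoli theorem twice. Finally it identifies the limit with a refined de la Vallée Poussin lemma. Three different entropies are needed along the way.

I know of no other proof for general rates. The recent paper [4] treats a related irreversible model for specific coefficients, and also relies on LaSalle's principle.

### What is new

The main contribution is the proof in Section 2, which takes no result from the papers above. It reduces all three limits to the decay of one explicit quantity and proves that decay by a linear differential inequality.

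The proof also dispenses with (H4), (H6), the first half of (H3) and all differentiability of the rates. It allows $\mathfrak n(\Phi_0)=0$ with $\Phi_0>0$. That case is excluded by (H5), but occurs for a nucleation rate derived from the Becker–Döring system in [5, Theorem 2].

Because the proof is quantitative, it also gives rates. We write $X\asymp Y$ if $X/Y$ stays between two positive constants.

**Theorem 2.** *Let $a=a_0x^\alpha$ and $b=b_0x^\beta$, with $a_0,b_0>0$ and $0\le\alpha<\beta\le1$. Put $\gamma=\beta-\alpha$. Suppose that $\mathfrak n(z)\asymp z^k$ on $(0,\rho]$ for some $k>0$. Then every global solution satisfies, for large $t$,*

$$
N(t)\asymp t^{1/(1+k\gamma)},\qquad u(t)\asymp t^{-\gamma/(1+k\gamma)}.
$$

These are the exponents conjectured in [1, Section 5.1]. The upper bounds for $\alpha=0$ are in [1, Lemma 5.1], and the case $(\alpha,\beta)=(0,1)$ is in [2]. We do not address the further expectation in [1] that $uN^\gamma$ converges. Theorem 2 is not used in the proof of Theorem 1.

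### Ideas taken from earlier work

The functional $E_r$ below is a nonsmooth member of the entropy family of Collet, Goudon and Vasseur [3], which is also used in [1, 2]. Choosing the convex function $(x-r)_+$ is in the spirit of Kruzhkov's entropies [6]. The test function in Step 2 is a truncation of $\int_0^x dy/a(y)$, which [1, Lemma 4.9] uses for a similar comparison of growth rates. There it comes last, once $u$ is known to converge. Here we use it with no prior information on the behaviour of $u$ or $N$, and this is what removes the need for compactness.

## 2. Proof of Theorem 1

By (A) and the weak continuity of $f$, the time integrand in (2) is continuous, so (2) can be differentiated in $t$. Taking $\varphi=1$ and $\varphi=x$ gives

$$
N'=\mathfrak n(u),\qquad u'=-\int vf. \tag{3}
$$

Since $\Phi_0<u\le\rho$, the function $N$ is nondecreasing and $N(t)=O(1+t)$.

For $r>0$ define

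$$
T_r=\int(x-r)_+f,\qquad E_r=T_r+\big(u-\Phi(r)\big)_+,
$$

$$
g_r=\big(\Phi(r)-u\big)_+,\qquad G_r(t)=\int_0^t g_r\,d\tau .
$$

By (1), $0\le T_r\le E_r\le\rho$.

We will show that $E_r(t)\to0$ for every $r>0$. Aggregates larger than $r$ shrink whenever $g_r>0$, so $G_r$ serves as a clock for the decay of $E_r$. Nucleation forces this clock to run to infinity.

### Step 1. $E_r$ is nonincreasing

By (2), $T_r'=\int_r^\infty vf$. Together with (3), this shows that $E_r$ is locally Lipschitz and that, for almost every $t$,

$$
E_r'=\begin{cases}\displaystyle\int_r^\infty a\,(u-\Phi)f&\text{if }u\le\Phi(r),\\[3mm]
\displaystyle-\int_0^r a\,(u-\Phi)f&\text{if }u>\Phi(r).\end{cases}
$$

Since $\Phi$ is nondecreasing, in both cases

$$
E_r'\le-g_r\int_r^\infty af\le0. \tag{4}
$$

### Step 2. $G_r(t)\to\infty$

Choose $s\in(0,r)$ with $\Phi(s)<\min(\Phi(r),\rho)$. This is possible because $\Phi(r)$ and $\rho$ both exceed $\Phi_0$. By (A)–(C),

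$$
\eta:=\Phi(r)-\Phi(s)>0,\qquad \nu:=\min_{[\Phi(s),\rho]}\mathfrak n>0,\qquad A:=\int_0^s\frac{dx}{a(x)}<\infty .
$$

Note that $u-\Phi(s)\ge\eta-g_r$.

If $g_r<\eta$, then $u>\Phi(s)$ and so $N'\ge\nu$. Hence $N'\ge\nu(1-g_r/\eta)$ at all times, and

$$
N(t)\ge\nu\big(t-G_r(t)/\eta\big). \tag{5}
$$

Next apply (2) to the Lipschitz function $\varphi(x)=\int_0^{\min(x,s)}dy/(a(y)+\varepsilon)$, which satisfies $\varphi(0)=0$ and $0\le\varphi\le A$. Letting $\varepsilon\downarrow0$, dominated convergence gives

$$
AN(t)\ge\int_0^t\!\!\int_0^s(u-\Phi)f\,dx\,d\tau\ge\int_0^t(\eta-g_r)\Big(\int_0^s f\Big)\,d\tau .
$$

By (1), $N-\rho/s\le\int_0^sf\le N$. Since $N$ is nondecreasing, it follows that

$$
\eta\int_0^t\Big(N-\frac\rho s\Big)\,d\tau\le\big(A+G_r(t)\big)N(t). \tag{6}
$$

If $G_r$ were bounded, the left side of (6) would grow quadratically in $t$ by (5), while the right side would grow at most linearly. So the nondecreasing function $G_r$ tends to infinity.

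### Step 3. $E_r(t)\to0$

Let $R\ge r$ and $t_0\ge0$, and put $\kappa=\min_{r\le x\le2R}a(x)/x>0$. The function $(x-r)_+-2(x-R)_+$ is at most $x$ on $(r,2R)$ and is nonpositive elsewhere. Also, $T_R(t)\le E_R(t)\le E_R(t_0)$ for $t\ge t_0$, by Step 1. Therefore

$$
\int_r^\infty af\ge\kappa\,(T_r-2T_R)\ge\kappa\,\big(T_r-2E_R(t_0)\big)\qquad(t\ge t_0).
$$

Whenever $g_r>0$ we have $T_r=E_r$. Thus (4) gives $E_r'\le-\kappa g_r\,\big(E_r-2E_R(t_0)\big)$ for almost every $t\ge t_0$. By Gronwall's inequality,

$$
E_r(t)\le2E_R(t_0)+\rho\,e^{-\kappa\,(G_r(t)-G_r(t_0))}\qquad(t\ge t_0). \tag{7}
$$

By Step 2 we can fix $t_0$ with $u(t_0)<\Phi(r)$. Then $E_R(t_0)=T_R(t_0)$ for every $R\ge r$, so (7) and Step 2 give

$$
\limsup_{t\to\infty}E_r(t)\le2\int(x-R)_+f(t_0).
$$

The right side tends to $0$ as $R\to\infty$. Hence $E_r(t)\to0$.

### Step 4. The three limits

Let $\psi$ be bounded and continuous on $[0,\infty)$. For every $r>0$,

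$$
\Phi_0<u\le\Phi(r)+E_r,\qquad\qquad rN\ge\rho-\Phi(r)-E_r,
$$

$$
\Big|\int\psi\,xf-(\rho-u)\,\psi(0)\Big|\le\rho\sup_{[0,2r]}|\psi-\psi(0)|+4\|\psi\|_\infty E_r .
$$

The first estimate follows from (1) and the definition of $E_r$. The second uses $x\le r+(x-r)_+$, which gives $\rho-u\le rN+T_r$. The third uses $x\le2(x-r)_+$ for $x\ge2r$.

In each estimate let $t\to\infty$ and then $r\to0$. Since $\rho>\Phi_0$, we obtain in turn

$$
u\to\Phi_0,\qquad N\to\infty,\qquad \int\psi\,xf\to(\rho-\Phi_0)\,\psi(0).
$$

This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Here $\Phi(x)=(b_0/a_0)x^\gamma$ and $\Phi_0=0$, and (A)–(C) hold. Put

$$
\ell(t)=t^{-1/(1+k\gamma)},\qquad M_p(t)=\int x^pf(t).
$$

The letters $c,C$ denote positive constants independent of $t$, which may change from line to line.

### A fixed part of the mass lies at sizes $O(\ell)$

Fix $R\ge1$ with $E_R(0)\le\rho/16$. This is possible because $\Phi$ is unbounded. For every $r\le1$, the constant in (7) is $\kappa=a_0(2R)^{\alpha-1}$.

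Let $K\ge1$ be a large constant, chosen below. For each large $t$ we apply (5)–(7) on $[0,t]$ with the fixed parameters

$$
r=(K/t)^{1/(1+k\gamma)}\le1,\qquad s=r/2,\qquad t_0=0 .
$$

With constants independent of $K$, we have

$$
A\le C,\qquad \eta\ge cr^\gamma\ge cr,\qquad r\nu t\ge c\,r^{1+k\gamma}t=cK,\qquad rt\ge K .
$$

If $G_r(t)>\eta t/4$, then $G_r(t)\ge cK$. Otherwise (5) gives $\int_0^tN\,d\tau\ge\nu t^2/4$, and dividing (6) by $t$ gives

$$
\frac\eta r\Big(\frac{r\nu t}4-2\rho\Big)\le\big(A+G_r(t)\big)\frac{N(t)}t\le C\big(1+G_r(t)\big).
$$

In either case $G_r(t)\ge cK-C$ when $K$ is large.

Now fix $K$ so large that this bound gives $e^{-\kappa G_r(t)}\le1/8$. From here on, constants may depend on $K$. By (7), $E_r(t)\le\rho/4$. Hence, for large $t$,

$$
\int_0^{2r}xf(t)\ge\rho-u-2T_r\ge\rho-\Phi(r)-2E_r\ge\rho/4 .
$$

For $0\le p\le1$ we have $x^p\ge(2r)^{p-1}x$ on $(0,2r]$. Since $r$ is a constant multiple of $\ell(t)$, we conclude that, for large $t$,

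$$
M_p\ge c\,\ell^{\,p-1}\qquad(0\le p\le1). \tag{8}
$$

In particular, $N\ge c/\ell$.

### Upper bounds for $u$ and $N$

By (3), $u'=b_0M_\beta-a_0uM_\alpha$. Put $y=u/\ell^\gamma$ and $q=\gamma/(1+k\gamma)$. For large $t$,

$$
y'=a_0M_\alpha\,(w-y)+\frac qt\,y,\qquad\text{where}\quad w=\frac{b_0M_\beta}{a_0M_\alpha\,\ell^\gamma}. \tag{9}
$$

Let $\theta=\gamma/(1-\alpha)\in(0,1]$. Hölder's inequality gives $M_\beta\le M_\alpha^{1-\theta}\rho^\theta$. By (8), therefore, $w\le CM_\alpha^{-\theta}\ell^{-\gamma}\le C_1$ for some constant $C_1$.

Also by (8), $q/t\le a_0M_\alpha/2$ for large $t$. At such times (9) gives $y'<0$ whenever $y>2C_1$. So $y$ is bounded, that is, $u\le C\ell^\gamma$.

It follows that $N'=\mathfrak n(u)\le Ct^{-k\gamma/(1+k\gamma)}$. Integrating gives $N\le C/\ell$.

### Lower bound for $u$

Hölder's inequality now gives $M_\alpha\le\rho^\alpha N^{1-\alpha}\le C\ell^{\alpha-1}$. Together with (8) for $p=\beta$, this shows that $w\ge c_1>0$ for large $t$. At such times (9) gives $y'>0$ whenever $y<c_1$. Since $y$ is positive, it stays bounded away from zero. Thus $u\ge c\,\ell^\gamma$. ∎

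## 4. Two remarks

**Hypothesis (B) is sharp among nondecreasing $\Phi$.** Keep (A) and (C), and suppose that $\Phi=\Phi_0$ on some interval $(0,r]$. Since $N(1)>0$, there is an $\varepsilon\in(0,r)$ such that $\varphi(x)=(\min(x,r)-\varepsilon)_+$ satisfies $\int\varphi f(1)>0$. By (1), $v>0$ on $(\varepsilon,r)$, so (2) shows that $\int\varphi f(t)$ is nondecreasing. But $\varphi(x)/x$ is bounded, continuous and zero near the origin. Hence $xf(t,x)\,dx$ does not concentrate at $0$.

**Two delicate points in [1] do not arise here.** First, the entropies of [1] involve $\Phi^{-1}(u(t))$, although (H0)–(H6) allow a bounded $\Phi$ with $u(0)>\sup\Phi$. Our proof never inverts $\Phi$. Second, the proof of [1, Proposition 4.5] excludes a limiting Dirac mass at a positive size by appealing to $N\to\infty$. The convergence used there is only vague on $(0,\infty)$ and does not control the number of aggregates near $0$, so that step appears to need a further argument. Steps 2 and 3 exclude such a limit directly.
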